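\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}{Remark}

\title{The optimal decay of the resonance error in numerical homogenization: a windowed local problem for general nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiscale methods obtain effective material laws from local problems posed on a finite sample of the medium. The artificial boundary of the sample causes the resonance error, which is of order $1/R$ for the standard problem on a box of side $R$. Known methods of arbitrary order apply to linear equations and are analysed separately for each type of medium. We introduce an elliptic local problem whose error is bounded by the error of averaging the \emph{exact} corrector and flux over the same box. The bound is deterministic and holds for every strongly monotone Lipschitz system with measurable coefficients, without periodicity, mixing or symmetry. It leads to the optimal decay rate for stationary media. Suppose that the part of the corrector gradient and flux at wavelengths above $\ell$ has size at most $\omega(\ell)$, with $\log\omega$ concave in $\log\ell$. Then the method has error $\sup_\ell\omega(\ell)e^{-R/\ell}$, up to constant factors in the error and in $R$, and we prove that no method does better on this class. In particular, the total error is $O(e^{-cR})$ for rough nonlinear periodic media with unknown lattice, and $O(R^{-d/2})$ from one sample of a random medium whose corrector obeys the central limit scaling.
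\end{abstract}

\textbf{Key words.} multiscale methods, homogenization, resonance error, monotone operators, minimax rates

\textbf{AMS subject classification.} 35B27, 35J60, 65N15, 74Q15

\section{Introduction}
We study the numerical homogenization of the multiscale elliptic system
\begin{equation}\label{eq:multi}
-\nabla\cdot a(x/\e,\nabla u^\e)=f\quad\text{in }\Omega\subset\R^d,\qquad u^\e=0\quad\text{on }\partial\Omega .
\end{equation}
Here $u^\e$ takes values in $\R^m$, and the material law $p\mapsto a(x,p)$ is strongly monotone and Lipschitz. Linear equations correspond to $a(x,p)=a(x)p$. If $a$ is periodic, quasi-periodic or, more generally, stationary and ergodic, then $u^\e$ converges as $\e\to0$ to the solution of
\[
-\nabla\cdot a^0(\nabla u^0)=f\quad\text{in }\Omega,\qquad u^0=0\quad\text{on }\partial\Omega,
\]
see \cite{JKO,Pankov}. For a slope $\xi\in\R^{m\times d}$, the homogenized law is the mean flux
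\begin{equation}\label{eq:a0}
a^0(\xi)=\E[J],\qquad J:=a(\cdot,\xi+\nabla\phi),
\end{equation}
where the corrector $\phi$ has a stationary gradient of mean zero and solves
\begin{equation}\label{eq:corr}
-\nabla\cdot a(x,\xi+\nabla\phi)=0
\end{equation}
in $\R^d$. Schemes such as the Heterogeneous Multiscale Method (HMM) \cite{AEEV} do not assume that the structure of $a$ is known. They see the medium only in a box $K_R=(-R/2,R/2)^d$, and must estimate $a^0(\xi)$ from this sample.

\subsection{Motivation - boundary error and averaging error}
The standard procedure solves \eqref{eq:corr} in $K_R$ with Dirichlet, Neumann or periodic conditions, and averages the flux. This creates two errors. The first is an \emph{averaging error}: even the exact flux $J$ does not have average $a^0(\xi)$ over a finite box. With smooth filters it is tiny for periodic media, and of order $R^{-d/2}$ for random media with short-range correlations. The second is the boundary or \emph{resonance error}, caused by the wrong values on $\partial K_R$. It is typically of order $R^{-1}$ for all three boundary conditions \cite{EMZ,YE,CJOX}, and then it dominates the first in most cases of interest.

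Two questions arise. Can the boundary error be reduced to the size of the averaging error, whatever the medium? And what is the smallest error that any method can reach from a sample of side $R$?

\subsection{Existing approaches and the present contribution}
Blanc and Le Bris \cite{BL} put a filter inside the cell problem and obtain second order. Gloria \cite{Gloria} adds a zero-order term, and Richardson extrapolation of this term gives arbitrary order \cite{GH}. Arjmand and Runborg \cite{AR} use the wave equation. Averaging over the size of the box is studied in \cite{CDE}. For linear random media, the central limit rate is reached, in some cases up to small losses, by extrapolation, by multiscale decompositions or by oversampling \cite{GM,GH,Mourrat,BFJR}, and a lower bound for independent coefficients is given in \cite{Mourrat}. For nonlinear random media, Fischer and Neukamm \cite{FN} obtain this rate by sampling from a periodized law, which requires access to the law.

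Our starting point is the work of Abdulle, Arjmand and Paganoni \cite{AAPell}, see also \cite{AAPpar,AAPrand}. They correct the right-hand side of the cell problem with the heat semigroup. For linear, symmetric, periodic and sufficiently regular coefficients, they prove an error $O(R^{-q-1/2})$ for a filter of order $q$, plus an exponentially small boundary term. They name the optimal decay of the resonance error as an open problem. The above methods of arbitrary order are built on functions of a linear operator, and we know of no counterpart for nonlinear equations.

This paper answers both questions for general strongly monotone systems.
\begin{itemize}
\item We construct a local problem whose error is bounded by a negative Sobolev norm of order $q$ of the exact corrector gradient and flux, for any $q$ (Theorem~\ref{thm:main}). Nothing is assumed about the arrangement of the medium. For stationary media, the error is therefore controlled by the power spectrum of these fields at low frequencies.
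\item On the class of media in which this spectrum is bounded by a modulus $\omega$, the smallest possible error is $\sup_\ell\omega(\ell)e^{-R/\ell}$, up to constants in the error and in $R$, and the local problem attains it (Theorem~\ref{thm:opt}). Algebraic, stretched exponential and exponential rates are all cases of this formula.
\end{itemize}
The local problem penalizes the low frequencies of the unknown, after multiplication by a window. Several ideas behind it are borrowed. Feedback on finitely many modes comes from data assimilation \cite{AOT}. That control of coarse averages forces decay for rough coefficients is the basis of the localized orthogonal decomposition \cite{MP}. The combination of the Caccioppoli and multiscale Poincar\'e inequalities to bound solutions by weak norms is used in \cite{AKM}. Our weighted energy estimate is of Agmon type \cite{Agmon}. The lower bound is Le Cam's two-point method, applied in the spirit of the linear estimation of the mean of a time series \cite{Adenstedt}. Spectral measures were used for this problem in \cite{GM}, but there the measure belongs to the linear elliptic operator. Ours belongs to the group of translations, so it is available for nonlinear equations.

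\subsection{Notations and definitions}
\begin{itemize}
\item $K=K_1$ is the unit cube, $\|\cdot\|$ is the norm of $L^2(K)$, and $\fint$ denotes an average. Vectors and matrices carry the Euclidean norm. Function spaces are understood componentwise.
\item $|\nabla^q\psi|^2:=\sum_{|\gamma|=q}\frac{q!}{\gamma!}|\partial^\gamma\psi|^2$, so that $\|\nabla^q\psi\|\le d^{q/2}\max_{|\gamma|=q}\|\partial^\gamma\psi\|$.
\item $\rho(x):=\frac12-\max_i|x_i|$. In $K$ this is the distance to $\partial K$, and Hardy's inequality gives $\|v/\rho\|\le2\|\nabla v\|$ for $v\in H^1_0(K)$.
\item Unless stated otherwise, $C$ depends only on $d$ and may change from line to line.
\end{itemize}

\begin{definition}\label{def:class}
Let $0<\alpha\le\beta$. We write $a\in\cM(\alpha,\beta)$ if $a$ is measurable in $x$, $a(x,0)=0$, and for almost every $x$ and all $p,p'\in\R^{m\times d}$,
\[
\big(a(x,p)-a(x,p')\big)\cdot(p-p')\ge\max\big\{\alpha|p-p'|^2,\ \beta^{-1}|a(x,p)-a(x,p')|^2\big\}.
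\]
We set $\kappa:=\sqrt{\beta/\alpha}$.
\end{definition}
Such laws are $\beta$-Lipschitz in $p$. The class contains symmetric matrices with eigenvalues in $[\alpha,\beta]$. It also contains every $\alpha$-strongly monotone, $\Lambda$-Lipschitz law with $a(x,0)=0$, for $\beta=\Lambda^2/\alpha$.

\begin{definition}[Averaging error]\label{def:weak}
Let $L:=c_d\kappa$, where $c_d\ge1$ is a dimensional constant fixed in Section~\ref{sec:main}. For an integer $q\ge1$ set
\[
\|\psi\|_{(q)}^2:=\|\psi\|^2+(Lq)^{-2q}\|\nabla^q\psi\|^2,\qquad
\|F\|_{(-q)}:=\sup\Big\{\int_KF\cdot\psi:\ \psi\in H^q_0(K),\ \|\psi\|_{(q)}\le1\Big\}.
\]
For $F\in L^2(K_R)$ set $\|F\|_{(-q),R}:=\|F(R\,\cdot)\|_{(-q)}$.
\end{definition}
Thus $\|F\|_{(-q),R}$ is the largest average of $F$ against a normalized filter of order $q$ supported in $K_R$.

A \emph{stationary ergodic medium} is a random law in $\cM(\alpha,\beta)$ generated by a measurable, measure preserving, ergodic action of $\R^d$ on a separable probability space. Periodic and quasi-periodic media become such after a random shift. For each $\xi$ there is a unique stationary square integrable gradient $\nabla\phi$ with mean zero that solves \eqref{eq:corr}, and $\E[J\cdot\nabla\phi]=0$, see \cite{JKO,Pankov}.

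\begin{definition}\label{def:nu}
The power spectrum of the corrector is the finite nonnegative measure $\nu$ on $\R^d$ given by
\[
\E[F(x)\cdot F(0)]=\int e^{ik\cdot x}\,d\nu(k),\qquad F:=\big(\nabla\phi,\ \beta^{-1}(J-a^0(\xi))\big).
\]
\end{definition}
Ergodicity gives $\nu(\{0\})=0$. The energy $\E[J\cdot(\xi+\nabla\phi)]=\E[J]\cdot\xi$ is at least $\alpha\E|\xi+\nabla\phi|^2$ and at least $\beta^{-1}\E|J|^2$. Hence it is at most $\beta|\xi|^2$, and $\nu(\R^d)\le2\kappa^2|\xi|^2$.

\begin{lemma}\label{lem:spec}
With $F$ and $\nu$ as in Definition~\ref{def:nu},
\[
\E\|F\|_{(-q),R}^2\le I_{R,q}:=\int\frac{d\nu(k)}{1+(R|k|/(Lq))^{2q}} .
\]
If $F$ is periodic with a cell of diameter at most $1$, and $R\ge1$, then $\|F\|^2_{(-q),R}\le3^dI_{R,q}$ for every shift of the medium.
\end{lemma}
\begin{proof}
Put $\ell=R/(Lq)$, and let $U$ be the stationary field obtained from $F$ by the Fourier multiplier $(1+(\ell|k|)^{2q})^{-1}$. Then $F=U+\ell^{2q}(-\Delta)^qU$. Integrating by parts $q$ times against a test function and using the Cauchy--Schwarz inequality, we find
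\[
\|F\|^2_{(-q),R}\le\fint_{K_R}\big(|U|^2+\ell^{2q}|\nabla^qU|^2\big).
\]
The integrand has mean $I_{R,q}$. In the periodic case the cells meeting $K_R$ lie in $K_{R+2}$, so its average over $K_R$ is at most $3^d$ times its mean.
\end{proof}

Section~\ref{sec:method} introduces the local problem and shows that it is well posed. Section~\ref{sec:main} contains the error estimate, and Section~\ref{sec:opt} its optimality. The solution of the local problem is discussed in Section~\ref{sec:cost}. Section~\ref{sec:ex} treats periodic, locally periodic, quasi-periodic and random media.

\section{A windowed elliptic approach}\label{sec:method}
We first describe the method on the unit cube. Its only parameter is an integer $q\ge1$. The window is
\[
\mu(x):=\prod_{i=1}^d(1-4x_i^2)^{q+2},\qquad g:=\nabla\mu/\mu .
\]
We have $|g_i|\le(q+2)/(\frac12-|x_i|)$, and $(1-4t^2)^{q+2}\ge1-4(q+2)t^2$ for $|t|\le\frac12$. Therefore
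\begin{equation}\label{eq:mu}
|g|\le\frac{3\sqrt d\,q}{\rho},\qquad \mu\le\min\{1,4\rho\}^{q+2},\qquad\int_K\mu\ge C^{-1}q^{-d/2}.
\end{equation}

Next we divide $K$ into shells $S_j:=\{2^{-j-1}<\rho\le2^{-j}\}$, $j\ge1$, and use the classical cut-off functions with controlled derivatives \cite[Section 1.4]{Hormander}. Let $\theta_j$ be the indicator function of $\{\frac382^{-j}<\rho<\frac982^{-j}\}$, convolved $q$ times with the normalized indicator function of a centred cube of side $2^{-j-2}/q$. Putting each derivative on a different factor of the convolution, we see that
\begin{equation}\label{eq:theta}
\begin{gathered}
0\le\theta_j\le1,\qquad\theta_j=1\text{ on }S_j,\qquad\operatorname{supp}\theta_j\subset\tilde S_j:=\{\tfrac142^{-j}\le\rho\le\tfrac542^{-j}\},\\
|\partial^\gamma\theta_j|\le(8q2^j)^{|\gamma|}\quad\text{for }|\gamma|\le q .
\end{gathered}
\end{equation}
Each point lies in at most three of the sets $\tilde S_j$. Set
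\[
M:=100\sqrt d\,\kappa,\qquad\Lambda_j:=Mq2^j,
\]
and let $P_j$ be the orthogonal projection in $L^2(K)$ onto the Fourier modes $e^{ik\cdot x}$ with $k\in2\pi\Z^d$ and $|k|\le\Lambda_j$. The penalty is
\[
B:=\sum_{j\ge1}\Lambda_j^2\,\theta_jP_j\theta_j,\qquad b(v,z):=\sum_{j\ge1}\Lambda_j^2\int_KP_j(\theta_jv)\cdot P_j(\theta_jz).
\]
It is linear, and it depends on the medium only through $\kappa$. The new local problem reads
\begin{equation}\label{eq:local}
-\nabla\cdot a(x,\xi+\nabla\chi)+\alpha\,\mu^{-1}B(\mu\chi)=0\quad\text{in }K,\qquad\mu\chi\in H^1_0(K).
\end{equation}
No boundary value is imposed on $\chi$ itself, since $\mu$ vanishes on $\partial K$. For a box $K_R$ we solve \eqref{eq:local} with the law $a(R\,\cdot,\cdot)$, and put $\chi_R(x):=R\chi(x/R)$ and $\mu_R(x):=\mu(x/R)$. The homogenized law is approximated by
\begin{equation}\label{eq:approx}
a^0_{R,q}(\xi):=\frac{\int_{K_R}\mu_R\,a(x,\xi+\nabla\chi_R)\,dx}{\int_{K_R}\mu_R\,dx}.
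\end{equation}

\textbf{Use within HMM.} At a macroscopic quadrature point $x_0$, one takes for $\xi$ the gradient of the macroscopic finite element function. One then applies \eqref{eq:local}--\eqref{eq:approx} to the medium in $x_0+K_{\e R}$, written in microscopic variables. The macroscopic solver is unchanged.

\medskip
To analyse \eqref{eq:local} we use the unknown $v=\mu\chi$ and the space
\[
V:=H^1_0(K),\qquad\|v\|_V^2:=\|\nabla v\|^2+b(v,v).
\]
Since $b(v,v)\le CM^2q^2\|v/\rho\|^2$, Hardy's inequality shows that this is an equivalent Hilbert norm on $H^1_0(K)$. Write $D_\pm v:=\nabla v\pm v\otimes g$, so that $D_-v=\mu\nabla(v/\mu)$ and $\mu D_+z=\nabla(\mu z)$. Testing \eqref{eq:local} with $\mu z$ shows that it is equivalent to $\cA(v)=0$, where $\cA:V\to V^*$ is given by
\begin{equation}\label{eq:weak}
\langle\cA(v),z\rangle:=\frac1\alpha\int_K\mu\,a\big(x,\xi+\mu^{-1}D_-v\big)\cdot D_+z+b(v,z).
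\end{equation}
The integral is finite because $|\mu\,a(x,\xi+\mu^{-1}D_-v)|\le\beta(|\xi|+|D_-v|)$. The penalty is designed to absorb the terms containing $g$.

\begin{lemma}\label{lem:hardy}
For $v\in V$ we have $\||v||g|\|^2\le\|v\|_V^2/(30\kappa^2)$. In particular $\|D_\pm v\|\le2\|v\|_V$.
\end{lemma}
\begin{proof}
Parseval's identity gives $\|f\|^2\le\|P_jf\|^2+\Lambda_j^{-2}\|\nabla f\|^2$ for $f\in H^1_0(K)$. Since $1/\rho<2^{j+1}$ on $S_j$,
\[
M^2q^2\|v/\rho\|^2\le4\sum_j\Lambda_j^2\|\theta_jv\|^2\le4b(v,v)+4\sum_j\|\nabla(\theta_jv)\|^2 .
\]
By \eqref{eq:theta}, $|\nabla\theta_j|^2\le100\,dq^2/\rho^2$. As the supports overlap at most three times,
\[
\sum_j\|\nabla(\theta_jv)\|^2\le6\|\nabla v\|^2+600\,dq^2\|v/\rho\|^2 .
\]
Thus $(M^2-2400d)\,q^2\|v/\rho\|^2\le24\|v\|_V^2$. Now $M^2-2400d\ge7600\,d\kappa^2$ and $|g|^2\le9dq^2/\rho^2$, and $216/7600<1/30$.
\end{proof}

\begin{lemma}[Well-posedness of \eqref{eq:local}]\label{lem:well}
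Let $a\in\cM(\alpha,\beta)$. For $v,v'\in V$ and $w=v-v'$,
\begin{equation}\label{eq:mono}
\langle\cA(v)-\cA(v'),w\rangle\ge\max\Big\{\frac1{20}\|w\|_V^2,\ \frac1{40\kappa^2}\|\cA(v)-\cA(v')\|_{V^*}^2\Big\}.
\end{equation}
Consequently \eqref{eq:local} has exactly one solution.
\end{lemma}
\begin{proof}
Let $G:=\mu\big(a(x,\xi+\mu^{-1}D_-v)-a(x,\xi+\mu^{-1}D_-v')\big)$. By Definition~\ref{def:class}, $G\cdot D_-w$ is at least $\alpha|D_-w|^2$ and at least $|G|^2/\beta$. We also have
\[
D_+w=D_-w+2w\otimes g,\qquad 2|G||w||g|\le\frac{|G|^2}{2\beta}+2\beta|w|^2|g|^2,\qquad|D_-w|^2\ge\tfrac12|\nabla w|^2-|w|^2|g|^2 .
\]
It follows that
\[
\frac1\alpha G\cdot D_+w\ge\frac1{2\alpha}G\cdot D_-w-2\kappa^2|w|^2|g|^2\ge\frac{|G|^2}{4\alpha\beta}+\frac18|\nabla w|^2-\frac94\kappa^2|w|^2|g|^2 .
\]
We integrate, add $b(w,w)$ and apply Lemma~\ref{lem:hardy}. Since $\frac18-\frac9{120}=\frac1{20}$,
\[
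\langle\cA(v)-\cA(v'),w\rangle\ge\frac{\|G\|^2}{4\alpha\beta}+\frac1{20}\|w\|_V^2 .
\]
On the other hand, $\|\cA(v)-\cA(v')\|_{V^*}\le2\|G\|/\alpha+\|w\|_V$. The square of this bound is at most $8\|G\|^2/\alpha^2+2\|w\|_V^2$, which proves \eqref{eq:mono}. So $\cA$ is strongly monotone and Lipschitz, and has a unique zero. A convergent iteration is given in Lemma~\ref{lem:iter}.
\end{proof}

\begin{Remark}
Elasticity is covered by adding a null Lagrangian. Suppose that $m=d$ and that $a$ is a Lipschitz, strongly monotone map of the symmetric part of $p$ into symmetric matrices. Adding $t((\operatorname{tr}p)I-p^T)$ with a small $t>0$ makes it strongly monotone in $p$. This leaves \eqref{eq:corr} unchanged and adds the same linear term to $a^0$.
\end{Remark}

\subsection{Relation with the corrector equation}
A solution of \eqref{eq:corr} satisfies \eqref{eq:local} up to the penalty, whatever its boundary values are. This gives the first part of the next lemma.

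\begin{lemma}\label{lem:comp}
Let $\chi$ solve \eqref{eq:local}.
\begin{itemize}
\item[i)] If $\phi\in H^1(K)$ solves \eqref{eq:corr} in $K$, $c\in\R^m$ and $v'=\mu(\phi-c)$, then
\[
\|\mu\nabla(\chi-\phi)\|\le40\,b(v',v')^{1/2}.
\]
\item[ii)] If $\chi'$ solves \eqref{eq:local} for another law $a'\in\cM(\alpha,\beta)$, then
\[
\|\mu\nabla(\chi-\chi')\|\le80\,\alpha^{-1}\|\mu\,(a-a')(\cdot,\xi+\nabla\chi')\| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
In i), $v'\in V$ and $D_-v'=\mu\nabla\phi$. Testing \eqref{eq:corr} with $\mu z$ gives $\langle\cA(v'),z\rangle=b(v',z)$, so that $\|\cA(v')\|_{V^*}\le b(v',v')^{1/2}$. In ii) put $v'=\mu\chi'$. Subtracting the equation for $\chi'$ and using Lemma~\ref{lem:hardy} gives $\|\cA(v')\|_{V^*}\le2\alpha^{-1}\|\mu(a-a')(\cdot,\xi+\nabla\chi')\|$. In both cases \eqref{eq:mono} yields $\|\mu\chi-v'\|_V\le20\|\cA(v')\|_{V^*}$. Finally, $\|D_-(\mu\chi-v')\|\le2\|\mu\chi-v'\|_V$.
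\end{proof}

\section{Decay of the resonance error for the windowed approach}\label{sec:main}
The following theorem is our first main result. It is a statement about one box and one law, and involves no probability.

\begin{theorem}\label{thm:main}
Let $a\in\cM(\alpha,\beta)$ on $K_R$, $\xi\in\R^{m\times d}$ and $q\ge1$. Let $\phi\in H^1(K_R)$ be any solution of \eqref{eq:corr} in $K_R$, let $J=a(\cdot,\xi+\nabla\phi)$, and let $\bar J$ be any constant matrix. Then
\begin{align}
\Big(\fint_{K_R}\mu_R^2\,|\nabla\chi_R-\nabla\phi|^2\Big)^{1/2}&\le C\kappa q\,\|\nabla\phi\|_{(-q),R},\label{eq:grad}\\
|a^0_{R,q}(\xi)-\bar J|&\le C\beta\kappa\,q^{(d+2)/2}\,\big\|\big(\nabla\phi,\ \beta^{-1}(J-\bar J)\big)\big\|_{(-q),R},\label{eq:flux}
\end{align}
where $C$ depends only on $d$. In particular, for every stationary ergodic medium and its corrector $\phi$,
\begin{equation}\label{eq:stat}
\E\fint_{K_R}\mu_R^2|\nabla\chi_R-\nabla\phi|^2\le C\kappa^2q^2I_{R,q},\qquad
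\E|a^0_{R,q}(\xi)-a^0(\xi)|^2\le C\beta^2\kappa^2q^{d+2}I_{R,q}.
\end{equation}
\end{theorem}

\begin{Remark}
The right-hand sides contain only filtered averages of the exact fields, and no term coming from $\partial K_R$. Since $\mu_R\ge(3/4)^{d(q+2)}$ on $K_{R/2}$, for fixed $q$ the estimate \eqref{eq:grad} also controls the unweighted energy error there. For every stationary ergodic medium, $I_{R,q}\to0$ as $R\to\infty$ with $q$ fixed, and
\[
I_{R,q}\le\nu(\{|k|\le eLq/R\})+2\kappa^2|\xi|^2e^{-2q}.
\]
\end{Remark}

\begin{Remark}
Applying \eqref{eq:grad} twice, we see that any other solution $\phi'$ of \eqref{eq:corr} in $K_R$ approximates $\phi$ equally well if $\|\nabla\phi'\|_{(-q),R}\le2\|\nabla\phi\|_{(-q),R}$. Minimizing this weak norm over solutions requires only the sample. So the resonance error can also be removed without changing the equation, by Dirichlet data that depend on the sample.
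\end{Remark}

\begin{proof}
By scaling we may take $R=1$. The bounds \eqref{eq:stat} follow from \eqref{eq:grad}, \eqref{eq:flux} and Lemma~\ref{lem:spec}, with $\bar J=a^0(\xi)$. We prove the deterministic bounds in four steps.

\textbf{Step 1. Error decomposition.} Since $a$ is $\beta$-Lipschitz and $|K|=1$,
\begin{equation}\label{eq:split}
\Big(\int_K\mu\Big)\,|a^0_{1,q}(\xi)-\bar J|\le\beta\underbrace{\|\mu\nabla(\chi-\phi)\|}_{\cE_{\rm boundary}}+\underbrace{\Big|\int_K\mu\,(J-\bar J)\Big|}_{\cE_{\rm av}} .
\end{equation}
By Lemma~\ref{lem:comp}, the first error is controlled by the penalty of $\mu(\phi-c)$, for any constant $c$.

\textbf{Step 2. Passing from $\phi$ to $\nabla\phi$.} Let $\zeta$ be the function $2\cdot\mathbf 1_{(-1/4,1/4)}$, convolved $q$ times with the normalized indicator function of a centred interval of length $1/(4q)$. It is supported in $[-\frac38,\frac38]$, has integral one, and satisfies $|\zeta^{(n)}|\le2(8q)^n$ for $0\le n\le q$. We choose
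\[
c:=\int_K\phi(x)\prod_{i=1}^d\zeta(x_i)\,dx .
\]

\begin{lemma}\label{lem:anti}
Let $\psi\in H^q(K)$ have compact support in $K$. Suppose that $\|\psi\|\le A$ and $\|\nabla^q\psi\|\le A\lambda^q$, where $8q\le\lambda\le Lq/\sqrt d$. Then
\[
\Big|\int_K(\phi-c)\cdot\psi\Big|\le CA\|\nabla\phi\|_{(-q)} .
\]
\end{lemma}
\begin{proof}
Plancherel's theorem and H\"older's inequality give $\|\partial^\gamma\psi\|\le A\lambda^{|\gamma|}$ for all $|\gamma|\le q$. Put $\psi^{0}:=\psi$, and for $i=1,\dots,d$ define
\[
\psi^{i}:=\zeta(x_i)\int_{-1/2}^{1/2}\psi^{i-1}\,dx_i,\qquad\Psi_i:=\int_{-1/2}^{x_i}\big(\psi^{i-1}-\psi^{i}\big)\,dx_i .
\]
The functions $\Psi_i$ have compact support in $K$, and $\sum_i\partial_i\Psi_i=\psi-\prod_i\zeta(x_i)\int_K\psi$. As $\lambda\ge8q$, induction on $i$ gives $\|\partial^\gamma\psi^i\|\le2^iA\lambda^{|\gamma|}$ for $|\gamma|\le q$. It follows that $\|\partial^\gamma\Psi_i\|\le2^{i+1}A\lambda^{|\gamma|}$. Indeed, if $\gamma_i=0$ we use that integration in $x_i$ has norm at most one on $L^2(K)$, and if $\gamma_i\ge1$ one derivative cancels the integral. Hence $\|\Psi\|_{(q)}\le CA$. Finally,
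\[
\int_K(\phi-c)\cdot\psi=\int_K\phi\cdot\sum_i\partial_i\Psi_i=-\int_K\nabla\phi\cdot\Psi .\qedhere
\]
\end{proof}

\textbf{Step 3. The bound for $\cE_{\rm boundary}$.}
\begin{lemma}\label{lem:pen}
If $c_d$ in Definition~\ref{def:weak} is large enough, then $v'=\mu(\phi-c)$ satisfies
\[
b(v',v')^{1/2}\le C\kappa q\|\nabla\phi\|_{(-q)} .
\]
\end{lemma}
\begin{proof}
For each $j$ there is $f_j$ in the range of $P_j$, with $\|f_j\|=1$, such that
\[
\Lambda_j\|P_j(\theta_jv')\|=\int_K(\phi-c)\cdot\psi_j,\qquad\psi_j:=\Lambda_j\theta_j\mu f_j .
\]
On $\tilde S_j$ we have $\mu\le(5\cdot2^{-j})^3$ by \eqref{eq:mu}. Therefore
\[
\|\psi_j\|\le A_j:=125\,Mq\,2^{-j}.
\]
To bound the derivatives of $\mu$ at $x\in\tilde S_j$, consider the complex polydisc of radius $2^{-j}$ around $x$. There, each factor $|1-4z_i^2|$ is at most $5$. The factor belonging to the face nearest to $x$ is at most $14\cdot2^{-j}$. Cauchy's estimate gives
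\[
|\partial^\gamma\mu(x)|\le(q2^j)^{|\gamma|}(C2^{-j})^{q+2},\qquad|\gamma|\le q .
\]
Moreover $\|\partial^\gamma f_j\|\le\Lambda_j^{|\gamma|}$. By \eqref{eq:theta} and the Leibniz rule,
\[
\|\nabla^q\psi_j\|\le d^{q/2}\,Mq2^j\,\big((9+M)q2^j\big)^q\,(C2^{-j})^{q+2}\le A_j(C_1Mq)^q,
\]
with $C_1=C_1(d)\ge1$. We require $L\ge\sqrt d\,C_1M$, which is a condition on $c_d$ alone. Lemma~\ref{lem:anti} with $\lambda=C_1Mq$ then gives $\Lambda_j\|P_j(\theta_jv')\|\le CA_j\|\nabla\phi\|_{(-q)}$. It remains to sum the squares over $j$.
\end{proof}
Lemmas~\ref{lem:comp} and~\ref{lem:pen} prove \eqref{eq:grad}.

\textbf{Step 4. The bound for $\cE_{\rm av}$.} The window belongs to $H^q_0(K)$. Cauchy's estimate on polydiscs of radius $\frac12$ gives $\|\nabla^q\mu\|\le d^{q/2}(2q)^q5^{d(q+2)}$. After increasing $c_d$ if necessary, we have $\|\mu\|_{(q)}\le\sqrt2$, and this fixes $c_d$. Thus $\cE_{\rm av}\le\sqrt2\,\|J-\bar J\|_{(-q)}$. Inserting this, \eqref{eq:grad} and the lower bound on $\int_K\mu$ from \eqref{eq:mu} into \eqref{eq:split} proves \eqref{eq:flux}.
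\end{proof}

\section{Optimality of the decay rate}\label{sec:opt}
We now compare the local problem with all other ways of using the sample. Media are grouped by the speed at which their correctors average out.

\begin{definition}\label{def:omega}
A modulus is a bounded, nonincreasing, upper semicontinuous function $\omega:(0,\infty)\to[0,\infty)$, not identically zero, such that $\omega(\ell)\to0$ as $\ell\to\infty$ and $t\mapsto\log\omega(e^t)\in[-\infty,\infty)$ is concave. For a fixed slope $\xi$, the class $\cC(\omega)$ consists of the stationary ergodic media in $\cM(\alpha,\beta)$ with
\[
\nu(\{|k|\le1/\ell\})\le\omega(\ell)^2\quad\text{for all }\ell>0 .
\]
We set
\[
\Phi_\omega(R):=\sup_{\ell>0}\ \omega(\ell)\,e^{-R/\ell}.
\]
\end{definition}
An \emph{estimator} is any measurable function $\hat a$ of the restriction of $a$ to $K_R$. It may depend on $\omega$, $\alpha$ and $\beta$, and its cost is not restricted.

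\begin{theorem}\label{thm:opt}
Let $\omega$ be a modulus and $R>0$.
\begin{itemize}
\item[i)] There is an order $q$, depending only on $\omega$ and $R/L$, such that every medium in $\cC(\omega)$ satisfies
\[
\big(\E|a^0_{R,q}(\xi)-a^0(\xi)|^2\big)^{1/2}\le C\beta\kappa\,\Phi_\omega\Big(\frac{R}{e^2L}\Big).
\]
\item[ii)] Let $d\ge2$, $\alpha<\beta$ and $\xi=e_1\otimes e_1$. There is $c>0$, depending only on $\alpha$, $\beta$ and $\sup\omega$, such that every estimator satisfies
\[
\sup_{\cC(\omega)}\big(\E|\hat a-a^0(\xi)|^2\big)^{1/2}\ge c\,\Phi_\omega(2R).
\]
This holds already for linear isotropic laws $a(x)p$.
\end{itemize}
\end{theorem}

Table~\ref{tab:rates} lists the main cases. The correctors of the media used in ii) vanish. The lower bound is thus a pure averaging error, and the theorem says that neither the unknown corrector nor the nonlinearity makes the rate worse.

\begin{table}[h]
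\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\omega(\ell)$ & Optimal error & Order $q$ & Box size for accuracy $tol$\\
\hline
$\min\{1,\ell^{-s}\}$ & $R^{-s}$ & any fixed $q>s$ & $tol^{-1/s}$\\
$\exp(-\ell^{\vartheta})$ & $\exp(-cR^{\vartheta/(1+\vartheta)})$ & $\sim R^{\vartheta/(1+\vartheta)}$ & $|\log tol|^{1+1/\vartheta}$\\
$\mathbf 1_{\{\ell\le1\}}$ & $\exp(-cR)$ & $\sim R$ & $|\log tol|$\\
\hline
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:opt}, up to constants, for $s,\vartheta>0$.}\label{tab:rates}
\end{table}

\subsection{The upper bound}
Put $\ell_c:=R/(Lq)$. We have
\[
\frac1{1+(\ell_c|k|)^{2q}}\le\min\{1,(\ell_c|k|)^{-2q}\}=\int_0^{\ell_c}\mathbf 1_{\{|k|\le1/\ell\}}\,2q\Big(\frac{\ell}{\ell_c}\Big)^{2q}\frac{d\ell}{\ell}.
\]
Integrating with respect to $\nu$, we obtain for $0<s<q$ the implication
\begin{equation}\label{eq:power}
\nu(\{|k|\le1/\ell\})\le A^2\ell^{-2s}\ \text{ for all }\ell>0\quad\Longrightarrow\quad I_{R,q}\le\frac{q}{q-s}\,A^2\ell_c^{-2s}.
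\end{equation}
With \eqref{eq:stat}, this shows that one fixed $q$ gives the rate $R^{-s}$ for all $s<q$ at once.

For a general modulus, let $R':=R/(e^2L)$. The function $\omega(\ell)e^{-R'/\ell}$ is upper semicontinuous and tends to zero at both ends of $(0,\infty)$. It therefore has a maximizer $\ell_*=e^{t_*}$. Set $s:=R'/\ell_*$ and $h(t):=\log\omega(e^t)$. For $t\in\R$ and $0<\lambda<1$, concavity and maximality give
\[
\lambda\big(h(t)-h(t_*)\big)\le h\big(t_*+\lambda(t-t_*)\big)-h(t_*)\le s\big(e^{-\lambda(t-t_*)}-1\big).
\]
Dividing by $\lambda$ and letting $\lambda\to0$ yields $\omega(\ell)\le\omega(\ell_*)(\ell_*/\ell)^s$ for all $\ell$. Choose $q:=\lceil s\rceil+1$, so that $s+1\le q\le s+2$. Then $\ell_*/\ell_c=q/(e^2s)\le e^{-2}(1+2/s)$, and \eqref{eq:power} gives
\[
I_{R,q}^{1/2}\le\sqrt q\,\omega(\ell_*)\,(\ell_*/\ell_c)^s\le e^2\sqrt q\,\omega(\ell_*)\,e^{-2s}.
\]
By \eqref{eq:stat}, the error is at most $C\beta\kappa(s+2)^{(d+3)/2}e^{-2s}\omega(\ell_*)\le C\beta\kappa\,e^{-s}\omega(\ell_*)$. Since $e^{-s}\omega(\ell_*)=\Phi_\omega(R')$, part i) follows. \qed

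\subsection{The lower bound}
The idea is that a random field without wavelengths above $\ell$ can still hide a constant of relative size $e^{-CR/\ell}$ on an interval of length $R$. Fix a real even sequence $h\in\ell^1(\Z)$ whose Fourier series $\hat h$ vanishes on $\{|k|\le1\}$ and equals $1$ on the half circle $\Gamma:=\{\pi/2\le|k|\le\pi\}$. Any smooth even $\hat h$ with these properties will do.

\begin{lemma}\label{lem:hide}
For every integer $n_0\ge0$ there is a real sequence $\sigma\in\ell^2(\Z)$ with $(h*\sigma)_n=1$ for $|n|\le n_0$ and $\|\sigma\|_{\ell^2}\le H:=\sqrt2\cdot4^{2n_0}$.
\end{lemma}
\begin{proof}
Let $P$ be a polynomial of degree at most $n$, considered on the unit circle. For each root $z_j$ we have $|z-z_j|\le2\max\{1,|z_j|\}$ when $|z|=1$. Jensen's formula, followed by Jensen's inequality on $\Gamma$, gives
\[
\max|P|\le2^n\exp\fint_{-\pi}^{\pi}\log|P|\le2^n\Big(\fint_\Gamma|P|^2\Big)^{1/4}(\max|P|)^{1/2}.
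\]
Hence $\max|P|\le4^n(\fint_\Gamma|P|^2)^{1/2}$. If $\psi$ is a real sequence supported in $\{|n|\le n_0\}$, this and Parseval's identity give
\[
\Big|\sum_n\psi_n\Big|\le\max|\hat\psi|\le4^{2n_0}\Big(\fint_\Gamma|\hat\psi|^2\Big)^{1/2}\le H\|h*\psi\|_{\ell^2}.
\]
By the Riesz representation theorem there is $\sigma$ with $\|\sigma\|_{\ell^2}\le H$ and $\langle\sigma,h*\psi\rangle=\sum_n\psi_n$ for all such $\psi$. As $h$ is even, this is the claim.
\end{proof}

We now prove ii). Fix $\ell$ with $\omega(\ell)>0$. Let $(Z_n)_{n\in\Z}$ be independent, with density $\cos^2(\pi z/2)$ on $[-1,1]$, and let $U$ be uniform on $[0,1)$ and independent of $Z$. Define
\[
X(x):=(h*Z)_{\lfloor x_2/\ell+U\rfloor},\qquad a_t(x,p):=\Big(\frac{\alpha+\beta}2+t+\delta X(x)\Big)p,\qquad\delta:=c_0\,\omega(\ell).
\]
Here $c_0>0$ depends only on $\alpha,\beta,\sup\omega$, and is so small that $\delta\|h\|_{\ell^1}\le\min\{(\beta-\alpha)/4,\ \beta\omega(\ell)\}$. Note that $\|h\|_{\ell^1}\ge1$. For $0\le t\le\delta$, the law $a_t$ belongs to $\cM(\alpha,\beta)$. It is stationary and ergodic, being generated by the suspension of a Bernoulli shift.

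Since $X$ depends only on $x_2$ and $\xi=e_1\otimes e_1$, the field $a_t(x,\xi)$ is divergence free. Hence
\[
\nabla\phi=0,\qquad a_t^0(\xi)=\Big(\frac{\alpha+\beta}2+t\Big)\xi,\qquad F=(0,\beta^{-1}\delta X\xi).
\]
The spectrum of $X$ lies on the $k_2$-axis, where it has a density proportional to $|\hat h(\ell k_2)|^2\sin^2(\ell k_2/2)/k_2^2$. Thus $\nu(\{|k|\le1/\ell\})=0$, while $\nu(\R^d)\le\omega(\ell)^2$. As $\omega$ is nonincreasing, $a_t\in\cC(\omega)$.

The restriction of $X$ to $K_R$ involves $(h*Z)_n$ only for $|n|\le n_0:=\lfloor R/(2\ell)\rfloor+1$. Take $\sigma$ and $H$ from Lemma~\ref{lem:hide}, and put
\[
\eta:=\frac{\delta}{\pi H},\qquad\sigma':=\frac{\sigma}{\pi H}.
\]
On $K_R$, the medium $a_\eta$ built from $Z$ coincides with the medium $a_0$ built from $Z+\sigma'$. The square root of the density of $Z_n$ lies in $H^1(\R)$, and its derivative has $L^2$ norm $\pi/2$. So the squared $L^2$ distance between the square roots of the densities of $Z_n$ and $Z_n+\sigma'_n$ is at most $\pi^2|\sigma_n'|^2/4$. This squared Hellinger distance is subadditive for product measures. For the laws of $Z$ and $Z+\sigma'$ it is therefore at most $\pi^2\|\sigma'\|_{\ell^2}^2/4\le\frac14$. Consequently the laws of the samples of $a_0$ and $a_\eta$ on $K_R$ are at total variation distance at most $\frac12$.

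We have $|a^0_\eta(\xi)-a^0_0(\xi)|=\eta$. Integrating the triangle inequality against the common part of the two laws, we find for every estimator
\[
\E_0|\hat a-a^0_0(\xi)|+\E_\eta|\hat a-a^0_\eta(\xi)|\ge\eta/2 .
\]
So one of the two root mean square errors is at least $\eta/4\ge c\,\omega(\ell)4^{-R/\ell}\ge c\,\omega(\ell)e^{-2R/\ell}$. Taking the supremum over $\ell$ completes the proof. \qed

\begin{Remark}
The constants multiplying $R$ in the two bounds differ, and we do not claim that the dependence of $L$ on $\kappa$ is sharp. The lower bound concerns the whole class $\cC(\omega)$. A smaller class may be easier: for a medium known to be exactly periodic, one could search the sample for the lattice. The last row of Table~\ref{tab:rates} shows that $e^{-cR}$ is optimal when only the spectral gap is known.
\end{Remark}

\section{Solution of the local problem and computational cost}\label{sec:cost}
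The constants in \eqref{eq:mono} do not depend on $R$ or $q$. The classical iteration of Zarantonello \cite{Zarantonello} therefore converges at a uniform rate.

\begin{lemma}\label{lem:iter}
Let $v=\mu\chi$, $v_0\in V$ and $v_{n+1}:=v_n-\frac1{40\kappa^2}(-\Delta+B)^{-1}\cA(v_n)$, where the inverse is taken in $H^1_0(K)$. Then
\[
\|v_n-v\|_V^2\le\Big(1-\frac1{800\kappa^2}\Big)^n\|v_0-v\|_V^2 .
\]
\end{lemma}
\begin{proof}
The operator $-\Delta+B$ is the Riesz map of $V$. Let $w=v_n-v$ and $t=1/(40\kappa^2)$. Using both bounds in \eqref{eq:mono},
\[
\|v_{n+1}-v\|_V^2=\|w\|_V^2-2t\langle\cA(v_n),w\rangle+t^2\|\cA(v_n)\|^2_{V^*}\le\|w\|_V^2-t\langle\cA(v_n),w\rangle\le\Big(1-\frac t{20}\Big)\|w\|_V^2 .\qedhere
\]
\end{proof}

Reducing the iteration error by a factor $tol$ thus takes $O((\beta/\alpha)|\log tol|)$ steps. Each step evaluates the material law once and solves one fixed linear problem, which is the same for all samples and slopes. The proof applies unchanged in a finite element subspace of $V$, and by \eqref{eq:mono} the Galerkin solution is quasi-optimal with a constant $C\kappa^2$.

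The sum defining $B$ can be made finite. Replace $P_j$ by the identity for $j>j_0$, where $j_0\ge2$, so that these terms become a local zero-order term. Section~\ref{sec:method} and Lemma~\ref{lem:iter} remain valid. In Lemma~\ref{lem:pen}, the terms with $j>j_0$ are bounded directly, using $\mu\le(5\cdot2^{-j})^{q+2}$ on $\tilde S_j$ and $\|\phi-c\|\le C\|\nabla\phi\|$. This adds
\[
C\kappa q\,(5\cdot2^{-j_0-1})^q\Big(\fint_{K_R}|\nabla\phi|^2\Big)^{1/2}
\]
to the right-hand side of \eqref{eq:grad}. For instance, four Fourier projections suffice in Example~1 below. The constant $M$ was chosen for the proofs and has not been optimized, and we report no numerical experiments.

\section{Examples}\label{sec:ex}
In each example it only remains to bound the power spectrum. From Example~2 on, constants may depend on the medium and on $\xi$, but not on $R$ or $\e$.

\medskip
\textbf{Example 1. A measurable nonlinear periodic law.} Let $a\in\cM(\alpha,\beta)$ be periodic with respect to an unknown lattice, which has a basis spanning a cell of diameter at most $1$. A nonzero vector $k$ of the dual lattice has scalar product in $2\pi\Z\setminus\{0\}$ with some basis vector. So $\nu$ is supported in $\{|k|\ge2\pi\}$. For $R\ge L$ and $q=\lfloor R/L\rfloor$ we get $I_{R,q}\le2\kappa^2|\xi|^2(2\pi)^{-2q}$. Theorem~\ref{thm:main} and the second part of Lemma~\ref{lem:spec} give the following.

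\begin{corollary}\label{cor:per}
In this setting, for every position and orientation of the lattice,
\[
|a^0_{R,q}(\xi)-a^0(\xi)|\le C\beta\kappa^2|\xi|\,\exp\Big(-\frac{R}{c_d}\sqrt{\frac\alpha\beta}\Big).
\]
\end{corollary}
This bounds the total error, including the error of the filter. Compared with \cite{AAPell}, it needs no linearity, symmetry or regularity, and there is no algebraic term.

\medskip
\textbf{Example 2. A locally periodic law.} Consider $a(x,x/\e,p)$, where $a(x,\cdot,\cdot)$ is as in Example~1 and $|a(x,y,p)-a(x',y,p)|\le C|x-x'||p|$. Apply the method to the actual sample in a box of side $\delta=\e R$ around $x_0$, without freezing the slow variable. Compare it, by Lemma~\ref{lem:comp}\,ii), with the law frozen at $x_0$. By \eqref{eq:grad}, the local solution $\chi'$ of the frozen law satisfies $\|\mu(\xi+\nabla\chi')\|\le C$. Using \eqref{eq:mu} and Corollary~\ref{cor:per}, we obtain
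\[
|a^0_{R,q}(\xi)-a^0(x_0,\xi)|\le C\big(\delta\,(\delta/\e)^{d/2}+e^{-\delta/(L\e)}\big).
\]
For $\delta=L\e|\log\e|$ this is $O(\e|\log\e|^{1+d/2})$. The classical bound $O(\delta+\e/\delta)$ for linear problems \cite{EMZ} is never better than $O(\sqrt\e)$.

\medskip
\textbf{Example 3. A quasi-periodic law.} Let $a(x,p)=\mathsf a(\theta+\Xi x,p)$, where $\theta$ is uniform on the torus $\R^n/2\pi\Z^n$, and $|\Xi^Tj|\ge c|j|^{-\tau}$ for $j\in\Z^n\setminus\{0\}$. As in \cite{Kozlov}, $F$ is a function on the torus, and $\nu=\sum_{j\ne0}|\hat F(j)|^2\delta_{\Xi^Tj}$. Only the modes with $|j|\ge(c\ell)^{1/\tau}$ contribute to $\nu(\{|k|\le1/\ell\})$. The shifted field $F(\cdot+h)$ belongs to the law $\mathsf a(\cdot+h,\cdot)$.

Suppose that $|\mathsf a(\theta+h,p)-\mathsf a(\theta,p)|\le C|h|^\sigma|p|$ with $0<\sigma\le1$. The energy estimate on the torus gives $\|F(\cdot+h)-F\|_{L^2}\le C|h|^\sigma$. Averaging over $|h|\le1/N$ gives $\sum_{|j|\ge N}|\hat F(j)|^2\le CN^{-2\sigma}$. By \eqref{eq:stat} and \eqref{eq:power}, the root mean square error is $O(R^{-\sigma/\tau})$ for any fixed $q>\sigma/\tau$, also for nonlinear systems.

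Suppose instead that $\mathsf a$ is linear in $p$ and real analytic in $\theta$. The corrector problem stays coercive for complex shifts $h$ with small imaginary part. So $h\mapsto F(\cdot+h)$ extends to a bounded holomorphic $L^2$-valued map on a strip, and $|\hat F(j)|\le Ce^{-c|j|}$. We may take $\omega(\ell)=C\exp(-c\ell^{1/\tau})$, and Theorem~\ref{thm:opt} gives the error $O(\exp(-cR^{1/(1+\tau)}))$.

\medskip
\textbf{Example 4. Random laws.} Assume the central limit scaling
\begin{equation}\label{eq:clt}
\E\big|(G_\ell*F)(0)\big|^2\le C\ell^{-d}\qquad\text{for }\ell\ge1,
\end{equation}
where $G_\ell$ is either the Gaussian kernel of width $\ell$ or the normalized indicator function of $K_\ell$. Since $|\hat G_\ell|\ge c$ on $\{|k|\le1/\ell\}$, it follows that $\nu(\{|k|\le1/\ell\})\le C\ell^{-d}$. Then \eqref{eq:stat} and \eqref{eq:power} give the following.

\begin{corollary}\label{cor:clt}
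Under \eqref{eq:clt}, for any fixed $q>d/2$,
\[
\E|a^0_{R,q}(\xi)-a^0(\xi)|^2+\E\fint_{K_{R/2}}|\nabla\chi_R-\nabla\phi|^2\le CR^{-d}.
\]
\end{corollary}
There is no logarithmic loss in any dimension, one sample is used, and the law of the medium need not be known. For linear systems in $\cM(\alpha,\beta)$ with a stationary law of finite range of dependence, \eqref{eq:clt} with the Gaussian kernel is \cite[Corollary 1]{GO}; see also \cite[Chapter 4]{AKM} for symmetric equations. Corrector estimates for slowly decaying correlations and for nonlinear laws are the subject of \cite{GNO} and \cite{FN}.

We close with a nonlinear class for which \eqref{eq:clt} has a short proof, following the idea of Naddaf and Spencer \cite{NS}. Let $Y$ be a centred stationary Gaussian field with a continuous integrable covariance function. Let $a(x,p)=\mathsf a(Y(x),p)$, where $\mathsf a(y,\cdot)\in\cM(\alpha,\beta)$ and $|\mathsf a(y,p)-\mathsf a(y',p)|\le C|y-y'|$. An example is the saturation law $p+s(y)p/\sqrt{1+|p|^2}$, with $s\ge0$ bounded and Lipschitz.

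Take $q=1$, and define $F_R$ like $F$, with $\chi_R$ in place of $\phi$. By Lemma~\ref{lem:comp}\,ii), the map $Y\mapsto F_R$ is Lipschitz from $L^2(K_R)$ to $L^2(K_{R/2})$, uniformly in $R$. The covariance operator of $Y$ is bounded on $L^2(\R^d)$. The Gaussian Poincar\'e inequality therefore gives $\operatorname{Var}\fint_{z+K_\ell}F_R\le C\ell^{-d}$ whenever $z+K_\ell\subset K_{R/2}$. For $R\ge4\ell$, we average over $z\in K_{R/4}$ and use that $F$ is stationary with mean zero. This gives
\[
\E\Big|\fint_{K_\ell}F\Big|^2\le C\ell^{-d}+C\,\E\fint_{K_{R/2}}|F_R-F|^2 .
\]
The last term tends to zero as $R\to\infty$, by \eqref{eq:stat} and $\nu(\{0\})=0$. This proves \eqref{eq:clt}, so Corollary~\ref{cor:clt} applies to these systems in every dimension.

\end{document}
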